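\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate curvature equations in hyperbolic space]
{The Dirichlet problem at infinity for degenerate curvature equations in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete graphs in hyperbolic space with prescribed boundary at infinity and prescribed curvature
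$f(\kappa)=\psi\geq 0$, where $\psi$ vanishes at infinity and is allowed to vanish identically.
For every concave curvature function whose cone is larger than the positive cone, we give a necessary and sufficient
condition on a $C^2$ domain for solvability. The solution is unique, and its graph is $C^{1,1}$ up to the ideal boundary.
\end{abstract}

\maketitle

\section{Introduction}

The Plateau problem for a curvature function asks which boundaries are spanned by hypersurfaces on which that function
takes given values. In hyperbolic space it is natural to place the boundary at infinity. We use the model
$\mathbb{H}^{n+1}=\{(x,z): x\in\R^n,\ z>0\}$, $n\geq2$, with the metric $z^{-2}(dx^2+dz^2)$.
For a graph $M_u=\{(x,u(x))\}$ over a bounded domain $\Omega\subset\R^n$, the problem reads
\begin{equation}\label{eq}
\left\{\begin{aligned}
f(\kappa[M_u])&=\psi(x,u),\quad u>0 &&\text{in }\Omega,\\
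u&=0&&\text{on }\p\Omega,
\end{aligned}\right.
\end{equation}
where $\kappa[M_u]$ are the hyperbolic principal curvatures with respect to the upward normal.

Let $\Gamma\neq\R^n$ be an open convex symmetric cone with vertex at the origin which strictly contains the positive
cone $\Gamma_n$. We assume that $f\in C^0(\ol\Gamma)$ is symmetric, concave and homogeneous of degree one, and that
\[
f>0\text{ in }\Gamma,\qquad f=0\text{ on }\p\Gamma,\qquad f(1,\dots,1)=1 .
\]
We put $f=0$ outside $\ol\Gamma$. Up to normalization, examples are $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$ on the
G\r{a}rding cone $\Gamma_k$, $l<k<n$. For $n\geq3$ another example is $K_\eta^{1/n}$, where
\[
K_\eta(\kappa)=\prod_{i}\sum_{j\neq i}\kappa_j
\]
is the $(\eta,n)$-curvature of Jiao-Sun \cite{JS}, on the cone where all the factors are positive.
By a \emph{solution} of \eqref{eq} we mean a function $u\in C^{1,1}_{\rm loc}(\Omega)\cap C^0(\ol\Omega)$ for which
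$\kappa[M_u]\in\ol\Gamma$ and the equation hold almost everywhere.

This paper concerns the degenerate case, in which $\psi$ vanishes at infinity and possibly elsewhere. Write
$\kappa^b=(\kappa^b_1,\dots,\kappa^b_{n-1})$ for the Euclidean principal curvatures of $\p\Omega$, positive for a ball.
Let $r_0>0$ be such that $\p\Omega$ is touched at every point by an interior and an exterior ball of radius $r_0$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded domain with $\p\Omega\in C^2$. Suppose that $\psi(x,z)=z\,g(x,z)$, where
\begin{equation}\label{g}
g\in C^{1,1}_{\rm loc}(\R^n\times[0,\infty)),\qquad g\geq0,\qquad g_z\geq0 .
\end{equation}
Then \eqref{eq} has a solution if and only if
\begin{equation}\label{serrin}
f(-\kappa^b(x),0)\leq g(x,0)\quad\text{for all }x\in\p\Omega .
\end{equation}
The solution is unique, and $\{(x,z): x\in\ol\Omega,\ |z|=u(x)\}$ is a closed embedded $C^{1,1}$ hypersurface of $\R^{n+1}$.
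Its Euclidean principal curvatures are bounded by a constant $C$, and
\[
|\kappa[M_u]|\leq Cu\quad\text{almost everywhere in }\Omega .
\]
The constant depends only on $n$, $\Gamma$, $r_0$, $\operatorname{diam}\Omega$ and the $C^{1,1}$ norm of $g$ on
$\{\operatorname{dist}(x,\Omega)\leq1,\ 0\leq z\leq\operatorname{diam}\Omega+3\}$.
\end{theorem}

The most degenerate case, $\psi\equiv0$, involves only the cone.

\begin{corollary}\label{cor}
A bounded $C^2$ domain carries a solution of $\kappa[M_u]\in\p\Gamma$ with $u=0$ on $\p\Omega$ if and only if
$(-\kappa^b,0)\notin\Gamma$ at every point of $\p\Omega$. The graph is then unique and $C^{1,1}$ up to the ideal boundary.
For $\sigma_k(\kappa)=0$, $k<n$, the condition is that $-\kappa^b$ lies outside the cone $\Gamma_k$ of $\R^{n-1}$.
For $K_\eta(\kappa)=0$, $n\geq3$, it is that the $n-2$ largest principal curvatures of $\p\Omega$ have a non-negative sum.
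\end{corollary}

For $k=1$ this is the problem of minimal graphs over mean convex domains. It was solved by Anderson \cite{And}, and the
regularity at infinity was studied by Hardt-Lin \cite{HL} and Lin \cite{Lin}. That equation is quasilinear and strictly elliptic,
whereas $\sigma_k=0$ is degenerate for $k\geq2$.

The work on fully nonlinear versions of \eqref{eq} has concentrated on $\psi>0$, and above all on constants
$\psi=\sigma\in(0,1)$. Guan-Spruck-Xiao \cite{GSX} settled the locally convex case. For general cones and mean convex domains,
Guan-Spruck \cite{GS} obtained smooth solutions when $\sigma>\sigma_0\approx0.37$. The whole interval $(0,1)$ was reached for
$\sigma_{n-1}$ by Lu \cite{Lu}, and recently for every $\sigma_k$ by Mei-Yan \cite{MY}; see also Wang \cite{Wang} and, for $p$-convex
hypersurfaces, Shi-Sui \cite{SS}. Non-constant $\psi$ was considered by Sui-Sun \cite{SuiSun} and Jiao-Jiao \cite{JJ}.
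The estimates for constant $\psi$ bound the hyperbolic curvatures by quantities which depend on $\sigma$, and so give no information at
$\sigma=0$. We are not aware of an earlier second derivative estimate for the degenerate equations in Corollary \ref{cor}, even
in the interior.

Degenerate equations on bounded Euclidean domains have a longer history. Global $C^{1,1}$ estimates for Hessian equations go back
to Krylov; see Ivochkina-Trudinger-Wang \cite{ITW}. For curvature equations with constant boundary values they were proved by
Jiao-Wang \cite{JW} for $\sigma_k$, and by Jiao-Sun \cite{JS} for $K_\eta$. The latter paper assumes a subsolution and uniform
$2$-convexity of $\Omega$, and asks whether a condition on $\p\Omega$ expressed through the cone of the equation would suffice.
Theorem \ref{main} gives the exact condition of this kind for the problem at infinity, for all $f$ as above and with no subsolution.

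Some comments on the hypotheses are in order. Condition \eqref{serrin} says that the vertical cylinder over $\p\Omega$ is a
supersolution, in the spirit of Serrin \cite{Ser}. Equality is allowed. Every mean convex domain satisfies \eqref{serrin}, and for
$\sigma_{n-1}=0$ it only excludes boundary points at which all principal curvatures are negative. The inequality $g_z\geq0$ is the
monotonicity behind the comparison principle. In the Euclidean Dirichlet problem \cite{ITW} the data are of class $C^{3,1}$, while
here two derivatives of $\p\Omega$ are enough. They are also needed. Suppose that $(1,0,\dots,0)\in\p\Gamma$, as for $\sigma_k$, $k\geq2$,
and for $K_\eta$. Let $\Phi\in C^2(\R)$ be convex and $C^1$ close to $1$ on $[-2,2]$. By \eqref{mu-v} below,
\[
u=\sqrt{\Phi(x_1)-|x|^2}
\]
is a solution with $\psi\equiv0$ on $\{|x|<2,\ |x|^2<\Phi(x_1)\}$, and in the interior it is exactly as regular as $\Phi$.
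We do not treat the cone $\Gamma_n$, or a dependence of $\psi$ on the normal. For $K_\eta$ we impose regularity on the $n$-th root of
the prescribed curvature, where \cite{JS} uses the $(n-1)$-th root.

The main difficulty is the global second order estimate. In hyperbolic space the commutation formula for $\kappa_{\max}$ produces the
term $-\kappa_{\max}\sum f_i$, and when $\psi$ vanishes there is no term of size $\psi\kappa_{\max}^2$ to set against it. We work instead with
the largest \emph{Euclidean} principal curvature. This creates a negative term of order $u^{-2}$, but Lemma \ref{jacobi} shows that it
is cancelled exactly by third order terms. What is left is a singular drift in one principal direction. We control it by
using a transversal vector field which differs from the normal of $\p\Omega$ by a vertical vector. The boundary estimate is proved for
uniformly elliptic approximations of the equation. Their curvatures have explicit limits at infinity, and these limits are bounded
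independently of the ellipticity constants.

Section 2 contains the approximation and the basic formulas, and Section 3 the $C^1$ estimates. The global second order estimate
is proved in Section 4. In Section 5 we prove the boundary estimate and then Theorem \ref{main}.

\section{Preliminaries}

Let $\ve=(0,\dots,0,1)\in\R^{n+1}$ and $\one=(1,\dots,1)\in\R^n$. For $x\in\Omega$ let $d=d(x)$ be the distance to $\p\Omega$, and let
$\bar x\in\p\Omega$ be a nearest point. The outer unit normal of $\p\Omega$ is $\bn$. We put $M_0=\operatorname{diam}\Omega+1$.
A constant is \emph{controlled} if it depends only on the quantities listed in Theorem \ref{main}. Unless stated otherwise,
$C$ and $c$ are positive controlled constants.

From now on all geometric quantities except $\kappa$ are Euclidean. Let $\nu$ be the upward unit normal of $M_u$, and put
\[
\tau=\ip{\nu}{\ve}=(1+|Du|^2)^{-1/2},\qquad b=\tau/u .
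\]
The principal curvatures $\lambda_1\geq\dots\geq\lambda_n$ of $M_u$ are the eigenvalues of $\tau S\,D^2u\,S$, where
$S=(I+Du\otimes Du)^{-1/2}$. One has $\kappa_i=u\lambda_i+\tau$ (see \cite{GS}). We set
\[
\mu=\kappa/u=\lambda+b\one ,
\]
so that the equation in \eqref{eq} becomes $f(\mu)=g(x,u)$. In terms of $v=u^2/2$,
\begin{equation}\label{mu-v}
\mu=\text{eigenvalues of }\ b\,S(I+D^2v)S,\qquad b=(2v+|Dv|^2)^{-1/2}.
\end{equation}

We first write the equation in a form which makes sense for all $\mu$. Let
\[
\cA=\Big\{(a,a_0)\in\R^n\times[0,\infty):\ \sum_{i=1}^n a_i=1,\ \ a\cdot\mu\geq a_0f(\mu)\text{ for all }\mu\in\Gamma\Big\},
\]
\[
P(\mu,q)=\min_{(a,a_0)\in\cA}(a\cdot\mu-a_0q),\qquad(\mu,q)\in\R^n\times\R .
\]
The set $\cA$ is compact, convex and invariant under permutations of $a$. On it $a_i\geq0$ and $a_0\leq1$. By symmetry and concavity,
$0<f\leq H$ in $\Gamma$, where $H(\mu)=\frac1n\sum\mu_i$. Hence $(\one/n,0)\in\cA$ and $P\leq H$.

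Separation from the closed convex cone $\{(\mu,q):\mu\in\ol\Gamma,\ q\leq f(\mu)\}$ shows that this cone equals $\{P\geq0\}$. Also
$P(\mu+t\one,q)=P(\mu,q)+t$. It follows that, for $q\geq0$,
\[
P(\mu,q)>0\iff f(\mu)>q,\qquad P(\mu,q)=0\iff\mu\in\ol\Gamma\text{ and }f(\mu)=q .
\]
Thus our equation is $P(\mu,g)=0$, and \eqref{serrin} says that $P((-\kappa^b,0),g(x,0))\leq0$.

Since $\Gamma\neq\Gamma_n$, we can fix $\gamma\in(0,1]$ with $(1,\dots,1,-2\gamma)\in\Gamma$. Then
\begin{equation}\label{amax}
a_i\leq\frac1{1+2\gamma}\quad\text{for }(a,a_0)\in\cA,\ 1\leq i\leq n .
\end{equation}
The next lemma is a form of the partial uniform ellipticity found by Yuan \cite{Yuan}.

\begin{lemma}\label{partial}
There is $\theta_0=\theta_0(\Gamma)>0$ with the following property. If $P(\mu,q)\geq0$, $\mu_j<0$, and $(a,a_0)\in\cA$ attains the
minimum defining $P(\mu,q)$, then $a_j\geq\theta_0$.
\end{lemma}

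\begin{proof}
Fix $\mu^*\in\Gamma$ with the largest possible number $\ell$ of negative entries. Since $\mu\in\ol\Gamma$, there is a set $J$ of $n-\ell$ indices
with $\mu_i\geq0$. Minimality and symmetry give $a_i\leq a_j$ for $i\in J$. Permute $\mu^*$ so that its negative entries are those
outside $J$. Then $a\cdot\mu^*\geq0$ gives $\sum_{i\notin J}a_i\leq C\sum_{i\in J}a_i$, and so $1\leq Ca_j$.
\end{proof}

Let $0<\varepsilon,\omega\leq1/2$. Let $P_\varepsilon$ be the convolution of $P$ with an even mollifier which is symmetric in $\mu$ and supported in
$\{\max|\mu_i|+|q|\leq\varepsilon\}$. Then $P-\varepsilon\leq P_\varepsilon\leq P$. Define
\begin{equation}\label{G}
G(\mu,q)=(1-\varepsilon)P_\varepsilon(\mu,q)+\varepsilon H(\mu)-\omega .
\end{equation}
This function is smooth, concave, and symmetric in $\mu$. Its derivatives satisfy $(G_1,\dots,G_n,-G_q)\in\cA$ and $G_i\geq\varepsilon/n$. Moreover
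\begin{equation}\label{GP}
P-1\leq G\leq P+\varepsilon(H-P)-\omega\leq H-\omega .
\end{equation}
For $E=P$ or $E=G$ we write
\[
E[u]=E(\mu,g(x,u))=E(\lambda,g(x,u))+b .
\]
In both cases $E$ is non-increasing in $q$, and does not decrease when a vector of $\ol\Gamma$ is added to $\mu$.
Theorem \ref{main} will be deduced from the following result for the approximate equation.

\begin{theorem}\label{approx}
Suppose that $\p\Omega$ and $g$ are smooth, that \eqref{g} holds, and that
\begin{equation}\label{slack}
P\big((-\kappa^b(x),0),g(x,0)\big)\leq\omega/2\quad\text{on }\p\Omega .
\end{equation}
Then for all sufficiently small $\varepsilon$ there is a positive function $u\in C^\infty(\Omega)\cap C^0(\ol\Omega)$ with $G[u]=0$ in $\Omega$
and $u=0$ on $\p\Omega$, such that
\begin{equation}\label{all}
cd\leq u^2\leq M_0^2,\qquad\tau\geq cu^m,\qquad|\lambda|\leq C,\qquad|\nu-\bn(\bar x)|\leq Cu .
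\end{equation}
The constants $c$, $C$ and $m$ are controlled. In particular they do not depend on $\varepsilon$ or $\omega$.
\end{theorem}

We shall use two standard tools.

\begin{lemma}\label{comp}
Let $u,\tilde u$ be positive $C^{1,1}$ functions near $x_0$. Suppose that $u-\tilde u$ has a non-negative local maximum at $x_0$. Then
\[
\operatorname*{ess\,lim\,inf}_{x\to x_0}\,(E[u]-E[\tilde u])\leq\tau(x_0)\Big(\frac1{u(x_0)}-\frac1{\tilde u(x_0)}\Big).
\]
Consequently, if $u,\tilde u$ are positive and locally $C^{1,1}$ in a bounded domain and continuous on its closure, with $E[u]\geq E[\tilde u]$
almost everywhere and $u\leq\tilde u$ on the boundary, then $u\leq\tilde u$.
\end{lemma}

\begin{proof}
By Jensen's lemma \cite[Lemma A.3]{CIL} there are points $x_j\to x_0$, outside any given null set, at which
$D^2u\leq D^2\tilde u+o(1)I$. We also have $Du(x_0)=D\tilde u(x_0)$ and $g(x_0,u(x_0))\geq g(x_0,\tilde u(x_0))$. The monotonicity of $E$ now gives the claim.
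\end{proof}

\begin{proposition}\label{regularity}
Let $\mathcal F(x,z,p,r)$ be Lipschitz on bounded sets, and concave and uniformly elliptic in the matrix variable $r$. Suppose that, for $(z,p)$ in the
range considered,
\[
|\mathcal F(x,z,p,0)|\leq M,\qquad|\mathcal F_x|+|\mathcal F_z|+|\mathcal F_p|\leq M(1+|r|).
\]
Let $w$ be a smooth solution of $\mathcal F(x,w,Dw,D^2w)=0$.

{\rm(a)} If $\|w\|_{C^1}\leq M$, then $w$ satisfies interior $C^{2,\alpha}$ estimates. On a smooth bounded domain with constant boundary
values they hold up to the boundary. The exponent and the bounds depend only on $n$, $M$, the ellipticity constants and the domains.

{\rm(b)} Suppose that $\mathcal F=\mathcal F_0(x,r)+B(x)\cdot p$, where $\mathcal F_0$ satisfies the conditions above and $\|B\|_{C^{0,1}}\leq M$.
Then the interior estimate holds under the sole assumption $\sup|w|\leq M$.
\end{proposition}

Part (b), together with its global version and its version for H\"older coefficients, is the Schauder theory of Safonov \cite{Saf} and
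Caffarelli \cite[Chapter 8]{CC}. Part (a) follows by combining it with the H\"older gradient estimates of Trudinger \cite{Tru} in the
interior and of Krylov \cite{Kry} at the boundary.

Finally we differentiate the approximate equation. Let $u\leq M_0$ be a smooth solution of $G[u]=0$. At a given point $X\in M_u$ choose an
orthonormal frame $e_1,\dots,e_n$ in which the second fundamental form is $h_{ij}=\lambda_i\delta_{ij}$. Subscripts on functions on $M_u$ denote covariant
derivatives. Thus $u_i=\ip{e_i}{\ve}$ and $\sum u_i^2=1-\tau^2$. The tensor $h_{ijl}$ is symmetric, and
\begin{equation}\label{gauss}
X_{ij}=h_{ij}\nu,\qquad\nu_i=-\lambda_ie_i,\qquad\nu_{ii}=-\sum_jh_{iij}e_j-\lambda_i^2\nu,
\end{equation}
\begin{equation}\label{commute}
h_{11ii}=h_{ii11}+\lambda_1^2\lambda_i-\lambda_1\lambda_i^2 .
\end{equation}
Define
\[
\cL\phi=\sum_iG_i\phi_{ii}-\frac1u\sum_iu_i\phi_i,\qquad s=\sum_iG_i\mu_i,\qquad Q=\sum_iG_i\mu_i^2,
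\]
\[
V=\sum_iG_i\lambda_i^2-b^2=Q-2bs .
\]

\begin{lemma}\label{formulas}
We have $0<s\leq C$, and
\begin{gather}
\sum_iG_ih_{iij}=\frac{\mu_ju_j}{u}-G_qg_j,\label{once}\\
\cL X=s\nu-\frac{\ve}{u},\qquad\cL u=s\tau-\frac1u,\label{LX}\\
\cL\nu=-V\nu-\frac bu\ve+G_q\nabla g,\qquad\cL\tau\leq\tau\Big(C-V-\frac1{u^2}\Big).\label{Lnu}
\end{gather}
\end{lemma}

\begin{proof}
The gradient of $P_\varepsilon$ has the form $(a,-a_0)$ with $(a,a_0)\in\cA$. Hence $DP_\varepsilon\cdot(\mu,q)\geq P\geq P_\varepsilon$, which gives
$s+G_qg\geq G+\omega=\omega$. So $s>0$. By concavity $s\leq-G(0,g)\leq C$.

Since $\tau_j=-\lambda_ju_j$, we have $b_j=-\mu_ju_j/u$, and \eqref{once} follows from $G(\lambda,g)+b=0$. The formulas for $\cL X$ and $\cL\nu$ follow from
\eqref{gauss}, \eqref{once} and $\sum u_ie_i=\ve-\tau\nu$. For the last inequality use $-1\leq G_q\leq0$ and
$\ip{\nabla g}{\ve}=g_z-\tau\ip{Dg}{\nu}\geq-C\tau$.
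\end{proof}

\section{$C^1$ estimates}

Until the final proof in Section 5 we work under the hypotheses of Theorem \ref{approx}, with $\varepsilon/\omega$ less than a small controlled
constant. Constants $c_\omega$, $C_\omega$ may depend on $\omega$ as well as on controlled quantities, but not on $\varepsilon$.
Following \cite{GS}, we begin with the problem
\begin{equation}\label{dir}
G[u]=0\ \text{ in }\Omega,\qquad u=\delta\ \text{ on }\p\Omega,
\end{equation}
where $\delta>0$ is less than a small controlled constant.

\begin{theorem}\label{C1}
Problem \eqref{dir} has a solution $u\in C^\infty(\ol\Omega)$. Independently of $\delta$, it satisfies
\begin{equation}\label{height}
\delta^2+cd\leq u^2\leq\min\{M_0^2,\ \delta^2+C_\omega d\},\qquad b\geq c_\omega .
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{height} for a given smooth solution.

\emph{Lower bound.} The constant $\delta$ is a subsolution, so $u\geq\delta$. On a ball $B_{r_0}(x_0)\subset\Omega$ let
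\[
\ul u^2=\delta^2+\theta(r_0^2-|x-x_0|^2),\qquad0<\theta\leq1/2 .
\]
By \eqref{mu-v}, its graph has $b\geq(\delta^2+\theta r_0^2)^{-1/2}$ and, up to ordering, $\mu\geq\frac b2(1,\dots,1,0)$. By \eqref{amax} and \eqref{GP},
$G[\ul u]\geq cb-C$, which is positive when $\theta$ and $\delta$ are small. So $u\geq\ul u$. Each $x\in\Omega$ lies in such a ball with
$r_0^2-|x-x_0|^2\geq r_0\min\{d,r_0\}$, and therefore $u^2\geq\delta^2+cd$.

\emph{Upper bound.} A hemisphere of radius $M_0$ centred at a point of $\Omega$ has $\mu=0$ and is a supersolution. So $u\leq M_0$.
On $\{d\leq d_0\}$, where $d_0\leq r_0/2$, let $\ol u^2=\delta^2+2Rd-d^2$ with $R\geq M_0$. By \eqref{mu-v}, its graph has $b=(\delta^2+R^2)^{-1/2}$ and
\[
\mu=\Big(b-b(R-d)\frac{\kappa^b_\alpha(\bar x)}{1-d\kappa^b_\alpha(\bar x)},\ 0\Big)=(-\kappa^b(\bar x),0)+O(d_0+R^{-1}).
\]
Also $g(x,\ol u)\geq g(x,0)\geq g(\bar x,0)-Cd_0$. Hence \eqref{GP} and \eqref{slack} give
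\[
G[\ol u]\leq-\omega/2+C(\varepsilon+d_0+R^{-1}).
\]
Choose $d_0$ and then $R$, depending on $\omega$, so that the right side is negative and $Rd_0\geq M_0^2$. Then $u\leq\ol u$ on $\{d\leq d_0\}$, and the
height estimates follow. They imply
\begin{equation}\label{bbdry}
c_\omega\leq b\leq C\quad\text{on }\p\Omega .
\end{equation}

\emph{Gradient bound.} Let $\zeta=u\exp(-Au^\gamma)$ and $\xi=A\gamma u^\gamma$. As a function of $u$, $\zeta$ satisfies
\[
u\zeta'=(1-\xi)\zeta,\qquad u^2\zeta''=(\xi^2-(1+\gamma)\xi)\zeta .
\]
At an interior minimum of $\tau/\zeta$, we find from \eqref{amax}, \eqref{LX} and \eqref{Lnu} that
\[
0\leq\frac{\cL\tau}{\tau}-\frac{\cL\zeta}{\zeta}\leq C+(1+\xi)sb-\frac{\gamma}{1+2\gamma}\,\frac{\xi}{u^2}.
\]
Now $u\leq M_0$, $s\leq C$ and $\xi/u^2\geq A\gamma M_0^{\gamma-2}$. For a large controlled $A$, the inequality therefore forces $b\geq c$ at that point.
Together with \eqref{bbdry} this gives $b\geq c_\omega$ in $\Omega$.

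\emph{Existence.} Let $\chi(x)=G(0,g(x,\delta))+1/\delta>0$, and consider $G[u]=t\chi$, $0\leq t\leq1$, with $u=\delta$ on $\p\Omega$. For $t=1$ the
solution is $u\equiv\delta$. For every $t$ the constant $\delta$ is a subsolution, and the upper barriers above are supersolutions. The term
$t\chi(x)$ adds at most $\sup\chi$ to the bound for $s$, and $O(\tau)$ to $\cL\tau$. So the gradient bound persists, with a constant depending on $\delta$.
Proposition \ref{regularity}(a) then gives a bound in $C^{2,\alpha}(\ol\Omega)$. The linearized operator has zeroth order coefficient
$G_qg_z-\tau/u^2<0$, so the continuity method applies.
\end{proof}

Near $\p\Omega$ the graph is almost vertical, so we need a transversal direction other than $\ve$. The map $\bn$ is Lipschitz on $\p\Omega$ with
constant $1/r_0$. Extend it to a Lipschitz map from $\R^n$ to the closed unit ball, and let $Y(x,z)$ be the mollification of this extension at
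scale $z$. Then $Y$ is horizontal, and
\begin{equation}\label{Y}
|Y|\leq1,\qquad|DY|+z|D^2Y|\leq C,\qquad|Y(x,z)-\bn(\bar x)|\leq C(z+d).
\end{equation}
For $N\geq0$ put
\[
\varphi=\varphi_N=\ip{Y}{\nu}+N\tau .
\]
By \eqref{LX} and \eqref{Y} we have $|\cL Y|\leq C/u$. Also $\sum G_i|\lambda_i|\leq\sqrt Q+1/u$. Hence \eqref{gauss} and \eqref{Lnu} give
\begin{equation}\label{Lphi}
\cL\varphi\leq-V\varphi+C\Big(\sqrt Q+\frac1u+N\tau\Big).
\end{equation}

\begin{lemma}\label{trans}
There is a controlled $\delta_0>0$ with the following property. Let $u\in C^\infty(\Omega)$, $0<u\leq M_0$, satisfy $G[u]=0$. Suppose that
$\liminf_{x\to\p\Omega}\ip{Y}{\nu}\geq3/4$, and that $\tau\geq\tau_0$ on $\{u\geq\delta_0\}$ for some $\tau_0\in(0,1]$. Then
\begin{equation}\label{phi}
\varphi_N\geq1/4\quad\text{on }M_u,\qquad N=2/\tau_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a large controlled constant, and choose $\delta_0\leq1/(4B)$ so small that $s\delta_0\leq1/2$. The function
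\[
\iota(N)=\inf_{M_u}(\varphi_N+Bu)
\]
is continuous. It exceeds $1/2$ for large $N$, because $\tau>0$ and $\{\ip Y\nu\leq2/3\}$ is compact.

Suppose that $\iota(N)=1/2$ for some $N\geq2/\tau_0$. Then the infimum is attained at an interior point. There $u<\delta_0$, since $\varphi_N\geq1$ on
$\{u\geq\delta_0\}$. Hence $1/4\leq\varphi_N\leq1/2$ and $N\tau\leq3/2$ at that point. Using \eqref{LX}, \eqref{Lphi} and $2bs\leq C/u$, we obtain
\[
0\leq\cL(\varphi_N+Bu)\leq-\frac Q4+C\sqrt Q+\frac Cu-\frac B{2u}.
\]
This is impossible for large $B$. So $\iota(2/\tau_0)>1/2$, which gives \eqref{phi} on $\{u\leq\delta_0\}$. On the rest of $M_u$ we have $\varphi_N\geq1$.
\end{proof}

For the solutions of \eqref{dir}, \eqref{bbdry} and \eqref{Y} give $\ip Y\nu\geq1-C\delta$ on $\p\Omega$. So Lemma \ref{trans} applies with
$\tau_0=c_\omega\delta_0$. By \eqref{height}, Proposition \ref{regularity}(a) and Schauder estimates, a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ as
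$\delta\to0$. The limit $u$ solves $G[u]=0$ and satisfies
\begin{equation}\label{limit}
cd\leq u^2\leq\min\{M_0^2,C_\omega d\},\qquad b\geq c_\omega,\qquad\varphi_N\geq1/4\ \text{ for some }2\leq N\leq C_\omega .
\end{equation}
From now on $u$ denotes this solution.

The lower bound for $b$ depends on $\omega$, and this cannot be avoided when equality holds in \eqref{serrin}. Once curvature bounds are known, an argument of the type
introduced by Korevaar \cite{Kor} gives an interior bound which is independent of $\omega$.

\begin{lemma}\label{korevaar}
Suppose that $\varepsilon|\mu|\leq\omega/2$ and $b>\varepsilon$ on $M_u$. Then $\tau\geq\frac12(u/M_0)^m$ for a controlled $m\geq2$.
\end{lemma}

\begin{proof}
Let $m\geq2$. By \eqref{limit}, $\tau/u^m$ tends to infinity at $\p\Omega$, so it has an interior minimum. At that point $\tau_j/\tau=mu_j/u$. For each $j$ with
$u_j\neq0$ we therefore have $\lambda_j=-mb$, that is, $\mu_j=-(m-1)b<-\varepsilon$.

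From $G[u]=0$ and $\varepsilon H\leq\omega/2$ we get $P(\mu,g)\geq P_\varepsilon(\mu,g)\geq\omega/2\geq\varepsilon$. So Lemma \ref{partial} applies at every point involved in the convolution
defining $P_\varepsilon(\mu,g)$, and it gives $G_j\geq\theta_0/2$ for these $j$. By \eqref{LX} and \eqref{Lnu},
\[
0\leq\frac{\cL\tau}\tau-\frac{\cL u^m}{u^m}\leq C+(2-m)sb+\frac{m-1}{u^2}-\frac{m(m-1)\theta_0(1-\tau^2)}{2u^2}.
\]
For a large controlled $m$ this forces $\tau\geq1/2$ at the minimum point, and the lemma follows.
\end{proof}

\section{Global estimates for second order derivatives}

In this section we reduce the estimate of the Euclidean curvatures to their behaviour at infinity. No lower bound for the $G_i$ is used.

\begin{theorem}\label{global}
Suppose that $\varphi_N\geq1/4$ on $M_u$ for some $N\geq1$, and that
$\Lambda_0:=\limsup_{x\to\p\Omega}\max_i|\lambda_i|$ is finite. Then
\[
\sup_{M_u}\max_i|\lambda_i|\leq C_N(1+\Lambda_0),
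\]
where $C_N$ depends only on $N$ and on controlled quantities.
\end{theorem}

We need two lemmas. The first is an interpolation between the bound $d\leq Cu^2$ and a curvature bound.

\begin{lemma}\label{interp}
Let $X_0=(x_0,u_0)\in M_u$, and suppose that $|\lambda_i|\leq\Lambda$ on $M_u\cap B_{u_0/2}(X_0)$ for all $i$, where $\Lambda\geq1$. Then at $X_0$
\begin{equation}\label{tilt}
|\bn(\bar x_0)^T|+|Y^T|+\tau\leq Cu_0\sqrt\Lambda ,
\end{equation}
where $T$ denotes the component tangent to $M_u$.
\end{lemma}

\begin{proof}
Write $\bn_0=\bn(\bar x_0)$. For $X=(x,u)\in M_u\cap B_{u_0/2}(X_0)$ we have $|x-\bar x|\leq Cu_0^2$ and $|\bar x-\bar x_0|\leq Cu_0$. The ball conditions give
$|\ip{\bar x-\bar x_0}{\bn_0}|\leq|\bar x-\bar x_0|^2/(2r_0)$. Hence $|\ip{X-X_0}{\bn_0}|\leq Cu_0^2$.

Follow the unit speed geodesic of $M_u$ from $X_0$ in the direction of $\bn_0^T$ for time $t=u_0/(2\sqrt\Lambda)$. Its acceleration in $\R^{n+1}$ is at most $\Lambda$, so
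$t|\bn_0^T|\leq Cu_0^2+\Lambda t^2/2$. This bounds $\bn_0^T$. The bound for $Y^T$ follows from \eqref{Y}. Finally $\tau\leq|\bn_0^T|$, because $\ve\perp\bn_0$.
\end{proof}

The second lemma is the key to the paper.

\begin{lemma}\label{jacobi}
Let $\phi$ be a smooth function on $M_u$ with $\phi\geq\lambda_1$ near $X_0$ and $\phi=\lambda_1\geq1$ at $X_0$. Let $r$ be the multiplicity of $\lambda_1$ at $X_0$.
Then, at $X_0$, we have $\phi_l=0$ for $1<l\leq r$, and
\begin{equation}\label{J}
\cL\phi\geq s\lambda_1^2-V\lambda_1-\frac{C\lambda_1}u-\frac4uG_1u_1\phi_1+2\sum_{l>r}\frac{G_l\phi_l^2}{\lambda_1-\lambda_l}.
\end{equation}
\end{lemma}

\begin{proof}
By Brendle-Choi-Daskalopoulos \cite[Lemma 5]{BCD}, at $X_0$ we have
\begin{equation}\label{bcd}
h_{jli}=\phi_i\delta_{jl}\quad(j,l\leq r),\qquad\phi_{ii}\geq h_{11ii}+2\sum_{l>r}\frac{h_{1li}^2}{\lambda_1-\lambda_l}.
\end{equation}
If $r\geq2$, the Codazzi equations then give $\phi_l=0$ for all $l\leq r$. In every case, therefore,
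\begin{equation}\label{top}
\sum_{l\leq r}G_lh_{ll1}=G_1\phi_1 .
\end{equation}

Differentiate $G(\lambda,g)+b=0$ twice in the direction $e_1$. The terms containing second derivatives of the operator are the Hessian of $G$ evaluated on
$(h_{111},\dots,h_{nn1},g_1)$, and the terms $\frac{G_i-G_j}{\lambda_i-\lambda_j}h_{ij1}^2$, $i\neq j$. All of them are non-positive, by concavity and symmetry. Since
$|g_{11}|\leq C\lambda_1$, we get
\[
\sum_iG_ih_{ii11}\geq-b_{11}-C\lambda_1+2\sum_{l>r}\frac{G_l-G_1}{\lambda_1-\lambda_l}\phi_l^2 .
\]
From $b=\tau/u$ and \eqref{gauss},
\[
-b_{11}=\frac1u\sum_ju_jh_{11j}+b\lambda_1^2+b^2\lambda_1-\frac{2\mu_1u_1^2}{u^2}.
\]
Now use \eqref{commute} and $\sum G_i\lambda_i=s-b$, and keep only the terms $i=1$ and $i=l$ of the sum in \eqref{bcd}. This gives
\begin{equation}\label{J1}
\begin{aligned}
\cL\phi\geq{}&s\lambda_1^2-V\lambda_1-C\lambda_1+2\sum_{l>r}\frac{G_l\phi_l^2}{\lambda_1-\lambda_l}\\
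&-\frac{2\mu_1u_1^2}{u^2}+2\sum_{l>r}\frac{G_lh_{ll1}^2}{\lambda_1-\lambda_l}.
\end{aligned}
\end{equation}

It remains to estimate the second line. For $l>r$,
\[
\frac{2h_{ll1}^2}{\lambda_1-\lambda_l}\geq\frac{4u_1}{u}h_{ll1}-\frac{2u_1^2}{u^2}(\lambda_1-\lambda_l).
\]
Multiply by $G_l$ and sum. Using \eqref{once}, \eqref{top} and $\sum_lG_l(\lambda_1-\lambda_l)=\mu_1-s\leq\mu_1$, we obtain
\[
\begin{aligned}
2\sum_{l>r}\frac{G_lh_{ll1}^2}{\lambda_1-\lambda_l}
&\geq\frac{4u_1}u\Big(\frac{\mu_1u_1}u-G_qg_1-G_1\phi_1\Big)-\frac{2\mu_1u_1^2}{u^2}\\
&\geq\frac{2\mu_1u_1^2}{u^2}-\frac Cu-\frac4uG_1u_1\phi_1 .
\end{aligned}
\]
The terms of order $u^{-2}$ in \eqref{J1} cancel, and \eqref{J} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
In this proof constants may depend on $N$. The number $\Lambda=\sup_{M_u}\max_i|\lambda_i|$ is finite, and we may assume that it is large. By Lemma \ref{interp},
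\begin{equation}\label{small}
b\leq C\sqrt\Lambda,\qquad|Y^T|\leq Cu\sqrt\Lambda\qquad\text{on }M_u .
\end{equation}
By \eqref{GP} we have $H(\mu)>0$, so $\sum\lambda_i\geq-C\sqrt\Lambda$. Hence $\sup\lambda_1\geq\Lambda/(2n)$.

As in Caffarelli-Nirenberg-Spruck \cite{CNS}, we divide the curvature by a shifted component of the normal. Let $\varphi=\varphi_N$ and
\[
W=\frac{\lambda_1e^{-Bu}}{\varphi-1/8},
\]
where $B\geq1$ will be fixed independently of $\Lambda$. Then $\sup W\geq c_B\Lambda$, where $c_B>0$ depends also on $B$. If the supremum is not attained, then
$\sup W\leq8\Lambda_0$ and we are done. So assume that it is attained at $X_0$. There, after decreasing $c_B$,
\begin{equation}\label{large}
\lambda_1\geq c_B\Lambda .
\end{equation}
We show that this is impossible when $\Lambda$ is large in terms of $B$. By \eqref{small} and \eqref{large} we may assume that $\lambda_1\geq2B$ and $\lambda_1\geq2b$ at $X_0$.

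Apply Lemma \ref{jacobi} to $\phi=W(X_0)(\varphi-1/8)e^{Bu}$. With $\alpha_i=\varphi_i/(\varphi-1/8)$ we have
\[
\frac{\phi_i}\phi=\alpha_i+Bu_i,\qquad
\frac{\cL\phi}\phi=\frac{\cL\varphi}{\varphi-1/8}+B\Big(s\tau-\frac1u\Big)+\sum_iG_i\Big(\frac{\phi_i^2}{\phi^2}-\alpha_i^2\Big).
\]
We split the indices in the manner of Sheng-Urbas-Wang \cite{SUW}. Let
\[
I=\{1\}\cup\{l:\lambda_l<-\lambda_1\}.
\]
If $l\notin I$, then either $\phi_l=0$, or $l>r$ and $2\lambda_1/(\lambda_1-\lambda_l)\geq1$. So the last sum in \eqref{J} absorbs the terms $G_l\phi_l^2/\phi^2$ with
$l\notin I$. If $l\in I$, then $|\lambda_l|\geq\lambda_1$ and $|\alpha_l|\leq C|\lambda_l|$, so that
\[
\frac{\phi_l^2}{\phi^2}-\alpha_l^2\leq CB^2|\lambda_l| .
\]
Combining these facts with \eqref{Lphi} and \eqref{J}, we obtain
\begin{equation}\label{max1}
\begin{aligned}
0\geq{}&\frac{V}{8\varphi-1}-C\sqrt Q+s(\lambda_1-B\tau)+\frac{B-C}u\\
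&-CB^2\sum_{l\in I}G_l|\lambda_l|-\frac4uG_1u_1\frac{\phi_1}\phi .
\end{aligned}
\end{equation}

Here $s(\lambda_1-B\tau)\geq0$. Moreover $1\leq8\varphi-1\leq C$ and $V\geq Q-C/u$, while $|\mu_l|\geq|\lambda_l|/2$ for $l\in I$. Hence
\begin{equation}\label{max2}
\frac V{8\varphi-1}-C\sqrt Q\geq c_1\sum_{l\in I}G_l\lambda_l^2-\frac Cu
\end{equation}
with $c_1>0$ independent of $B$. For the drift term we use
\[
\varphi_1=-\lambda_1\big(\ip Y{e_1}+Nu_1\big)+\ip{D_{e_1}Y}{\nu}.
\]
By \eqref{Y} and \eqref{small},
\[
-u_1\frac{\phi_1}\phi\geq\Big(\frac{N\lambda_1}{\varphi-1/8}-B\Big)u_1^2-Cu\lambda_1\sqrt\Lambda-C .
\]
The bracket is non-negative, since $\varphi\leq2N$ and $\lambda_1\geq2B$. Therefore
\begin{equation}\label{max3}
-\frac4uG_1u_1\frac{\phi_1}\phi\geq-CG_1\lambda_1\sqrt\Lambda-\frac Cu .
\end{equation}
Inserting \eqref{max2} and \eqref{max3} in \eqref{max1} gives
\[
0\geq\frac{B-C}u+\sum_{l\in I}G_l|\lambda_l|\big(c_1|\lambda_l|-CB^2-C\sqrt\Lambda\big),
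\]
where $C$ does not depend on $B$. Fix $B>C$. By \eqref{large} the sum is positive once $\Lambda$ is large, which is a contradiction.
\end{proof}

\section{Boundary estimates for second order derivatives}

We now determine the curvatures of the approximate solution at infinity. For $x\in\p\Omega$ define $\beta(x)$ by
\[
G\big((\beta-\kappa^b_1(x),\dots,\beta-\kappa^b_{n-1}(x),0),\,g(x,0)\big)=0 .
\]
By \eqref{amax}, the left side increases in $\beta$ with slope at least $2\gamma/(1+2\gamma)$. So $\beta$ is well defined and continuous, and $|\beta|\leq C$.

\begin{theorem}\label{boundary}
As $x\to x_*\in\p\Omega$, we have $\nu\to\bn(x_*)$ and, up to ordering,
\[
\lambda\to(-\kappa^b(x_*),-\beta(x_*)).
\]
In particular $\Lambda_0\leq C$.
\end{theorem}

The following lemma identifies the limit. It will also give the necessity of \eqref{serrin}, so we state it for both operators and for $C^2$ domains. We abbreviate
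$(\beta-\kappa^b_1,\dots,\beta-\kappa^b_{n-1},0)$ by $(\beta-\kappa^b,0)$.

\begin{lemma}\label{asym}
Let $\p\Omega\in C^2$, and let $E=P$ or $E=G$. Let $u\in C^{1,1}_{\rm loc}(\Omega)\cap C^0(\ol\Omega)$ satisfy $E[u]=0$ almost everywhere, $u=0$ on $\p\Omega$, $u>0$ and
$d\leq C_0u^2$ in $\Omega$. Let $x_*\in\p\Omega$, $\beta\in\R$ and $E_*=E((\beta-\kappa^b(x_*),0),g(x_*,0))$. Then
\[
\limsup_{x\to x_*}\frac{2d}{u^2}\leq\beta\quad\text{if }E_*>0,\qquad\liminf_{x\to x_*}\frac{2d}{u^2}\geq\beta\quad\text{if }E_*<0 .
\]
\end{lemma}

\begin{proof}
Take a point of $\p\Omega$ close to $x_*$ as the origin, with principal coordinates $x=(y,x_n)$, so that locally $\Omega=\{x_n>\rho(y)\}$. Fix a small $\vartheta>0$, put
$A=2C_0+|\beta|$, and choose $\theta\in(0,1)$ with $A\theta^2\leq\vartheta$. For small $t>0$ consider the box
\[
\mathcal B=\{|y|\leq t,\ |x_n|\leq t,\ 0\leq z\leq\theta t\}.
\]
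In it $|\rho-\frac12\sum\kappa^b_\alpha y_\alpha^2|\leq\vartheta|y|^2$. On $\ol{M_u}\cap\mathcal B$ we have $0\leq x_n-\rho(y)\leq2C_0z^2$, and in particular $|x_n|=O(t^2)$. Define
\[
w^\pm(y,z)=\frac12\sum_\alpha\kappa^b_\alpha y_\alpha^2\pm2\vartheta|y|^2+\frac\beta2z^2\pm Az^2\Big(\frac z{\theta t}\Big)^\gamma .
\]
The choices of $A$ and $\theta$ ensure that $w^-\leq x_n\leq w^+$ at the points of $\ol{M_u}\cap\mathcal B$ with $z=0$, $z=\theta t$ or $|y|=t$.

Orient the hypersurfaces $x_n=w^\pm+\text{const}$ towards decreasing $x_n$. In $\mathcal B$ we have $|Dw^\pm|=O(t)$ and $|D^2w^\pm|+|w^\pm_z|/z=O(1)$. So, up to $O(t^2)$, the vector
$\mu$ of these hypersurfaces consists of the eigenvalues of $(w^\pm_z/z)I-D^2w^\pm$. These are
\[
(\beta\mp4\vartheta-\kappa^b,0)\pm(2+\gamma)A\Big(\frac z{\theta t}\Big)^\gamma(1,\dots,1,-\gamma).
\]
Recall that $(1,\dots,1,-\gamma)\in\Gamma$. Suppose that $\vartheta$, $t$ and the distance from the origin to $x_*$ are small. If $E_*>0$, then $E(\mu,g)>0$ on all translates of
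$x_n=w^+$ in $\mathcal B$. If $E_*<0$, then $E(\mu,g)<0$ on all translates of $x_n=w^-$.

Let $E_*>0$, and suppose that $x_n-w^+$ has a positive maximum $c_0=O(t^2)$ on $\ol{M_u}\cap\mathcal B$. It is attained in the interior of $\mathcal B$. The part of this interior where
$x_n>w^++c_0$ is connected and misses $M_u$. It contains points below the graph, so it lies below the graph. Thus a strict subsolution touches $M_u$ from below, contrary to
Lemma \ref{comp}. Hence $x_n\leq w^+$ on $M_u\cap\mathcal B$.

If $E_*<0$, the same argument gives $x_n\geq w^-$. This time the region $\{x_n<w^--c_0\}$ contains points with $x\notin\ol\Omega$, and so lies outside the region below the graph.

Finally, for $x$ near $x_*$ take $\bar x$ as the origin. Then $y=0$ and $x_n=d$, so
\[
\pm\Big(\frac{2d}{u^2}-\beta\Big)\leq2A\Big(\frac u{\theta t}\Big)^\gamma
\]
in the respective cases. Since $\theta$ and $t$ can be chosen independently of $\bar x$, the lemma follows.
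\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
The bounds in this proof may depend on $\varepsilon$ and $\omega$. They serve only to justify a passage to the limit.

Let $X_0=(x_0,u_0)\in M_u$ with $u_0$ small, and let $Z_0=Y(X_0)+N\ve$. By \eqref{Y} and \eqref{limit}, $\ip{Z_0}\nu\geq1/8$ on $M_u\cap B_{u_0/2}(X_0)$. Dilate by the factor $1/u_0$. A
neighbourhood of $X_0$ in $M_u$ becomes a graph of bounded slope over a ball of fixed radius in $Z_0^\perp$. Its curvatures $\tilde\lambda$ and its height $\tilde z\in[1/2,3/2]$ satisfy
\[
u_0\,G(\tilde\lambda/u_0,g)+\tau/\tilde z=0 .
\]
This equation satisfies the conditions of Proposition \ref{regularity} uniformly in $u_0$. So $u|\lambda|$ is bounded near $\p\Omega$. Lemma \ref{interp} now gives
$|\bn(\bar x)^T|+\tau=O(\sqrt u)$. Since $\varphi_N\geq1/4$, it follows that $\nu-\bn(\bar x)\to0$.

Let $x_j\to x_*$ and $t_j=u(x_j)$, and use principal coordinates at $\bar x_j$ with the $\kappa^b_\alpha$ in increasing order. Near $(x_j,t_j)$, the hypersurface $M_u$ is a graph
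$x_n=w_j(y,z)$ over $\{|(y,z-t_j)|<t_j/4\}$, with $Dw_j\to0$ and $t_j|D^2w_j|$ bounded. Put
\[
\hat w_j(y,z)=t_j^{-2}w_j(t_jy,t_jz).
\]
By Lemma \ref{asym}, $2d/u^2\to\beta(x_*)$ as $x\to x_*$. Hence, uniformly on $B_{1/4}((0,1))$,
\begin{equation}\label{blow}
\hat w_j\to\frac12\sum_\alpha\kappa^b_\alpha(x_*)y_\alpha^2+\frac{\beta(x_*)}2z^2 .
\end{equation}
The equation for $\hat w_j$ has the form
\[
G\big(\text{eigenvalues of }-\mathcal M_jD^2\hat w_j\,\mathcal M_j,\ g\big)+\frac{\p_z\hat w_j}{z\sqrt{1+|Dw_j|^2}}=0 ,
\]
where the symmetric matrix $\mathcal M_j$ is a smooth function of $Dw_j$ and tends to $I$. In the rescaled variables, $\mathcal M_j$, $Dw_j$ and $g$ are uniformly Lipschitz. By Proposition
\ref{regularity}(b), applied to $-\hat w_j$, the sequence is bounded in $C^{2,\alpha}(B_{1/8}((0,1)))$. So the convergence \eqref{blow} holds in $C^2$ near $(0,1)$, and the theorem follows.
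\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We apply Theorem \ref{global} twice. By \eqref{limit} and Theorem \ref{boundary}, a first application gives $|\lambda|\leq C_\omega$. Then $|\mu|\leq C_\omega$ by Lemma \ref{interp}, and we
also have $b\geq c_\omega$. These bounds do not depend on $\varepsilon$. So for small $\varepsilon$ Lemma \ref{korevaar} applies, and $\tau\geq cu^m$.

By Theorem \ref{boundary}, $\ip Y\nu\to1$ at $\p\Omega$. Lemma \ref{trans} therefore gives $\varphi_N\geq1/4$ with a controlled $N$. A second application of Theorem \ref{global} yields
$|\lambda|\leq C$. Finally, Lemma \ref{interp} and $\varphi_N\geq1/4$ give $|\nu-\bn(\bar x)|\leq Cu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Lemma \ref{comp} with $E=P$.

\emph{Necessity.} Let $u$ be a solution. The lower barrier in the proof of Theorem \ref{C1} uses only the interior ball condition and a bound for $g$, and it works for $P$ with $\delta=0$.
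So $d\leq Cu^2$. If \eqref{serrin} fails at $x_*$, then $P((\beta-\kappa^b(x_*),0),g(x_*,0))>0$ for some $\beta<0$. Lemma \ref{asym} gives $\limsup_{x\to x_*}2d/u^2<0$, which is absurd.

\emph{Existence.} Assume \eqref{serrin}, and let $\omega_j\to0$. Choose smooth domains $\Omega_j\to\Omega$ in $C^2$, with interior and exterior balls of radius $r_0/2$. By mollifying upward
translates of $g$, choose smooth functions $g_j\to g$ which satisfy \eqref{g} with uniform bounds. If the approximations are close enough, \eqref{slack} holds for $\Omega_j$, $g_j$ and
$\omega_j$. Let $u_j$ be given by Theorem \ref{approx} with $\varepsilon_j\to0$, and extend it by zero.

By \eqref{all}, the functions $u_j^{m+1}$ are uniformly Lipschitz on $\R^n$, and the $u_j$ are uniformly bounded in $C^{1,1}$ on compact subsets of $\Omega$. A subsequence converges to a
function $u\in C^{1,1}_{\rm loc}(\Omega)\cap C^0(\ol\Omega)$ which vanishes on $\p\Omega$ and satisfies \eqref{all}. The operators \eqref{G} converge to $P$ locally uniformly. Hence $u$ is a viscosity
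solution of $P[u]=0$, and so satisfies this equation almost everywhere. Since $\tau\leq|\nu-\bn(\bar x)|\leq Cu$, we also have $|\kappa|\leq Cu$.

\emph{Regularity at the boundary.} Take coordinates $(y,x_n)$ at a point of $\p\Omega$ as above, and consider the box $\{|y|<t,\ |x_n|\leq t,\ 0<z<t\}$ for a small $t$. By \eqref{all}, the
component of $\nu$ along $-\p_{x_n}$ is at least $1/2$ there. Each segment of the box parallel to the $x_n$-axis has one end below the graph, because $u^2\geq cd$, and the other end outside
$\ol\Omega\times\R$. It therefore meets $M_u$ exactly once. Thus $M_u$ is a graph $x_n=w(y,z)$ in the box, with $|Dw|+|D^2w|\leq C$ and $|w_z|\leq Cz$. The even extension of $w$ across
$z=0$ is of class $C^{1,1}$, which completes the proof.
\end{proof}

Corollary \ref{cor} is the case $g\equiv0$. For its last assertion, note that $(-\kappa^b,0)$ lies in the cone of $K_\eta$ exactly when every sum of $n-2$ of the $\kappa^b_\alpha$ is negative.

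\end{document}
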